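\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title{A sharp comparison principle and convergence to pushed wavefronts for equations with non-monotone delayed reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fundamental solution of $u_t=\Delta u-mu-Lu(t-h,x)$, $x\in\R^d$, $L,h>0$, is positive if and only if $d\le2$ and $Lhe^{1+mh}\le1$. For $d\le2$ we obtain the corresponding criterion for any distribution of the delay. Consequently, on the line and in the plane, reaction-diffusion equations with local delay obey a comparison principle under the same non-oscillation condition as equations without diffusion. We apply it to the monostable equation $(*)$: $u_t=\Delta u-u+g(u(t-h,x))$, where $g'\ge-1/(he^{1+h})$ and $g$ need be neither monotone nor sub-tangential. The minimal wave speed of $(*)$ is shown to be its spreading speed. For $d=1$, pushed fronts are stable and attract, at an exponential rate, all non-trivial solutions with rapidly decaying initial data.
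\end{abstract}

\section{Introduction and main results}

This paper deals with the large-time behaviour of the solution to
\begin{align}
u_t(t,x)&=\Delta u(t,x)-u(t,x)+g(u(t-h,x)),\quad t>0,\ x\in\R^d,\label{e1}\\
u(s,x)&=w_0(s,x),\quad s\in[-h,0],\ x\in\R^d,\label{e2}
\end{align}
when $h>0$ and the birth function $g$ is not monotone. The datum $w_0$ is bounded, non-negative and Borel measurable, and may jump at $s=0$. We call it non-trivial if $w_0$ or $w_0(0,\cdot)$ is not zero almost everywhere. Solutions are mild ones, constructed by the method of steps. Monostability is understood as follows.

\medskip\noindent{\bf(H)} The function $g:\R_+\to\R_+$ is Lipschitz continuous, positive on $(0,\infty)$, and has exactly two fixed points, $0$ and $\kappa>0$. It is $C^1$ near these points, with $g'(0)>1>g'(\kappa)$.

\medskip
A bounded positive solution $\phi(x_1+ct)$ with $\phi(-\infty)=0$ is a \emph{semi-wavefront}, and a \emph{wavefront} if also $\phi(+\infty)=\kappa$. Let $c_\#>0$ be the least $c$ for which
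\[
\chi(z,c)=z^2-cz-1+g'(0)e^{-zch}
\]
has a positive zero. For $c>c_\#$ there are two such zeros, $\lambda_1(c)<\lambda_2(c)$. A wavefront of minimal speed $c_*$ is \emph{pushed} if $c_*>c_\#$. This requires a weak Allee effect, that is, the failure of the sub-tangency inequality $g(u)\le g'(0)u$.

For increasing $g$, the minimal speed exists and equals the spreading speed \cite{LZ,TPT}. Solar and Trofimchuk \cite{ST} proved that pushed fronts are then stable and attract solutions with rapidly decaying data; see also \cite{ST2,WNH}. They pointed out how little is known if $g$ is neither monotone nor sub-tangential, although the standard birth functions of population dynamics are unimodal. The stability theorems available for non-monotone $g$ \cite{LLLM,Sol,ST2} dominate perturbations by a linear equation and do not reach pushed fronts. Progress has concerned the wave profiles. Building on \cite{GT,TPT2}, Has\'ik, Kopfov\'a, N\'ab\v elkov\'a and Trofimchuk \cite{HKNT} established the existence of the minimal speed and the fast decay of pushed profiles for unimodal $g$ with $\min_{[0,\kappa]}g'=g'(\kappa)$ and $|g'(\kappa)|he^{1+h}\le1$. To our knowledge, it has remained unknown whether these fronts are stable and whether $c_*$ is the spreading speed.

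The obstacle is the lack of a comparison principle, whose classical form \cite{MS} needs a reaction that increases with the delayed argument. Without diffusion, Smith and Thieme \cite{SmT} removed this restriction by means of an exponential ordering. It applies to $u'=-mu-Lu(t-h)$ when $Lhe^{1+mh}\le1$, that is, when this equation is non-oscillatory. Their idea was carried over to wave profiles in \cite{WZ}. A diffusive version \cite{WZh} is suited to delayed terms that have been smoothed by the heat semigroup. For the local term $u(t-h,x)$ there is an apparent obstruction: the Fourier mode $\xi$ satisfies the above equation with $m+|\xi|^2$ in place of $m$, so all high modes oscillate, however small the delay.

Our first theorem shows that in dimensions one and two these oscillations do not destroy positivity. Let $m\in\R$, let $\nu\ne0$ be a finite positive measure on $(0,h]$, and set
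\[
\mathcal Pu=u_t-\Delta u+mu+\int u(t-s,x)\,\nu(ds),\qquad P(z)=z+m+\int e^{-zs}\nu(ds).
\]
Let $\Theta(t,x)$ be the heat kernel, extended by zero to $t\le0$. The Neumann series gives the fundamental solution of $\mathcal P$:
\begin{equation}\label{Gam}
\Gamma(t,x)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{[0,t)}(t-s)^ke^{-m(t-s)}\Theta(t-s,x)\,\nu^{*k}(ds),\qquad \nu^{*0}=\delta_0 .
\end{equation}

\begin{thm}\label{T1}
Let $d\le2$. Then $\Gamma\ge0$ if and only if $P$ has a real zero. In that case
\begin{equation}\label{two}
Y(t)\Theta(t,x)\le\Gamma(t,x)\le e^{-mt}\Theta(t,x),\qquad t>0,
\end{equation}
for a function $Y$ with positive infimum on each interval $(0,T]$. If $d\ge3$ and $\nu$ has an atom, then $\Gamma$ takes negative values. In particular, for $\nu=L\delta_h$, $L>0$,
\[
\Gamma\ge0\quad\Longleftrightarrow\quad d\le2\ \text{ and }\ Lhe^{1+mh}\le1 .
\]
\end{thm}

The nonlinear consequence concerns the general equation
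\begin{equation}\label{gen}
u_t(t,x)=\Delta u(t,x)+f(t,x,u(t+\cdot,x)).
\end{equation}
Here $f(t,x,\varphi)$ is continuous, and is bounded and Lipschitz in $\varphi$ on bounded subsets of $C[-h,0]$, uniformly in $(t,x)$. A super-solution (sub-solution) is a continuous mild solution of \eqref{gen} with a bounded non-negative (non-positive) source added; it is assumed bounded on bounded time intervals. Let $\mathcal C$ be the closed convex cone of data in $C_b([-h,0]\times\R^d)$ for which the solution of $\mathcal Pw=0$ is non-negative for all $t\ge-h$.

\begin{thm}\label{T2}
Let $d\le2$, let $P$ have a real zero, and suppose that
\[
\tilde f(t,x,\varphi)=f(t,x,\varphi)+m\varphi(0)+\int\varphi(-s)\,\nu(ds)
\]
is non-decreasing in $\varphi$. Let $u$ be a sub-solution and $v$ a super-solution of \eqref{gen}. If the initial datum of $v-u$ lies in $\mathcal C$, then so does the segment $(v-u)(t+\cdot,\cdot)$ for every $t\ge0$. In particular, $u\le v$.

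If $P$ has no real zero, or if $d\ge3$ and $\nu$ has an atom, then $u\le v$ can fail even when $\tilde f=0$ and the initial data coincide.
\end{thm}

Thus, for autonomous $f$, equation \eqref{gen} generates a semiflow that is monotone with respect to $\mathcal C$. The proof uses the monotonicity of $\tilde f$ only on an interval containing the values of $u$ and $v$. It therefore covers, for example, solutions with values in $[0,1]$ of Hutchinson's equation $u_t=\Delta u+u(1-u(t-h,x))$ when $h\le1/e$. For equation \eqref{e1} the hypothesis becomes

\medskip\noindent{\bf(M)} The function $g(u)+Lu$ is non-decreasing, where $L=1/(he^{1+h})$.

\medskip\noindent
Here the comparison principle has a simple explicit form (Section \ref{S3}). If $d\le2$, then
\begin{equation}\label{order}
w_0(0,\cdot)\le\tilde w_0(0,\cdot)\ \text{ and }\ g(w_0)\le g(\tilde w_0)\text{ for }s<0\quad\Longrightarrow\quad u\le\tilde u\ \text{ for }t\ge0 .
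\end{equation}
No unimodality is required, and the positive slopes of $g$ may be arbitrarily large. By Theorem \ref{T1}, the constant $L$ is exactly the value of $-g'(\kappa)$ beyond which the linearization at $\kappa$ loses the maximum principle. Beyond the same value, fast wavefronts cease to be monotone \cite{GT,HKNT}.

\begin{thm}\label{T3}
Assume {\bf(H)}, {\bf(M)} and $d\le2$. There is $c_*\ge c_\#$ with the following properties.
\begin{enumerate}
\item[(i)] An increasing wavefront exists for each $c\ge c_*$, and no semi-wavefront exists for $c<c_*$.
\item[(ii)] If $w_0$ is non-trivial and $0\le c<c_*$, then $\sup_{|x|\le ct}|u(t,x)-\kappa|\le Ce^{-\omega t}$ for some $C,\omega>0$. If $w_0e^{\lambda|x|}$ is bounded for every $\lambda>0$ and $c>c_*$, then $\sup_{|x|\ge ct}u(t,x)\to0$.
\item[(iii)] If $c_*>c_\#$, the semi-wavefront $\phi$ of speed $c_*$ is unique up to translation, and $\phi(z)=O(e^{\lambda z})$ at $-\infty$ for every $\lambda<\lambda_2(c_*)$.
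\end{enumerate}
\end{thm}

Parts (i) and (iii) are close to results of \cite{HKNT,TPT2}. We prove them because we assume neither unimodality nor $\min g'=g'(\kappa)$. The new part is (ii). Our last theorem describes the shape of the invasion.

\begin{thm}\label{T4}
Assume {\bf(H)}, {\bf(M)}, $d=1$ and $c=c_*>c_\#$. Let $\phi$ be the pushed front, $\lambda\in(\lambda_1(c),\lambda_2(c))$ and $\eta(z)=\min\{e^{\lambda z},1\}$.
\begin{enumerate}
\item[(i)] If $w_0$ is non-trivial and $w_0(s,x)\le Ae^{\lambda x}$, there are $s_1\in\R$ and $C,\omega>0$ such that
\begin{equation}\label{conv}
\sup_{x\le0}\frac{|u(t,x)-\phi(x+ct+s_1)|}{\eta(x+ct)}\le Ce^{-\omega t},\qquad t\ge0 .
\end{equation}
If also $w_0(s,x)\le Ae^{-\lambda x}$, the mirror estimate holds for $x\ge0$ with $\phi(-x+ct+s_2)$, for some $s_2$. If instead $\liminf_{x\to+\infty}w_0(0,x)>0$, the supremum in \eqref{conv} can be taken over $\R$.
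\item[(ii)] There is $C$ such that, for all small $\delta>0$, the inequality $|u(t,x)-\phi(x+ct)|\le\delta\eta(x+ct)$ for $t\in[-h,0]$ implies $|u(t,x)-\phi(x+ct)|\le C\delta\eta(x+ct)$ for $t\ge0$.
\end{enumerate}
\end{thm}

Increasing birth functions satisfy {\bf(M)} for every $h$. So Theorem \ref{T4} contains the three main theorems of \cite{ST} for $h>0$, with an exponential rate and without the restriction $w_0\le\kappa$. Remark \ref{dense} shows that non-monotone equations with pushed fronts are plentiful. We do not treat convergence to the minimal front when $c_*=c_\#$, and we do not claim that {\bf(M)} is necessary for Theorems \ref{T3} and \ref{T4}.

The key to Theorem \ref{T1} is that $\Gamma$ satisfies a second evolution equation, in which $|x|^2$ plays the role of time and the delayed term has the favourable sign. Positivity then turns \eqref{e1} into a monotone Volterra equation. For wave profiles, the idea of inverting an operator that contains part of the delayed term comes from \cite{TPT2}; Theorem \ref{T1} is its space-time counterpart. To the Volterra equation we adapt the recursions of Weinberger \cite{W} and Yagisita \cite{Y}, the sliding method \cite{BN}, the super-solutions of Fife--McLeod and Rothe \cite{FM,Ro,ST}, and Chen's squeezing technique \cite{Ch,SZ}.

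Section \ref{S2} contains the proofs of Theorems \ref{T1} and \ref{T2}. Sections \ref{S3} and \ref{S4} are devoted to Theorem \ref{T3}, and Section \ref{S5} to Theorem \ref{T4}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S2}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $W(t)=\int\Gamma(t,x)\,dx$ is given by \eqref{Gam} with $\Theta$ replaced by $1$. It vanishes for $t\le0$, has $W(0+)=1$, and satisfies $W'+mW+\int W(t-s)\nu(ds)=0$ for a.e.\ $t>0$. Its Laplace transform is $1/P(z)$ for large $\Re z$.

\step{I} \emph{Necessity of a real zero.} Suppose that $\Gamma\ge0$ and that $P$ has no real zero. Then $W\ge0$, and $1/P$ is analytic near the real axis. The Laplace transform of a non-negative function is singular at its abscissa of convergence, if the latter is finite \cite[Ch.~II, Theorem 5b]{Wid}. Hence $1/P(z)=\int_0^\infty e^{-zt}W(t)\,dt$ for all real $z$. The right-hand side is positive and decreasing, whereas $P(z)\to+\infty$ as $z\to-\infty$. This is a contradiction.

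\step{II} \emph{The equation without diffusion.} Let $\mu$ be the largest real zero of $P$, so that $P'(\mu)\ge0$. Multiplying $\Gamma$ by $e^{-\mu t}$ replaces $m$ by $m+\mu$ and $\nu$ by $e^{-\mu s}\nu$. We may therefore assume
\begin{equation}\label{norm}
m=-\nu((0,h]),\qquad \int s\,\nu(ds)\le1 .
\end{equation}
Then $W'(t)=\int(W(t)-W(t-s))\nu(ds)$. With $\bar\nu(t)=\nu([t,\infty))$, this is the renewal equation $W'=\bar\nu+\bar\nu*W'$ on $(0,\infty)$. Thus $W'=\sum_{k\ge1}\bar\nu^{*k}>0$ a.e., and by \eqref{norm}
\[
Y(t):=W(t)-\int sW(t-s)\,\nu(ds)\ge\int s\,(W(t)-W(t-s))\,\nu(ds).
\]
Fix $s_0>0$ with $\bar\nu(s_0)>0$. The last integral is at least $s_0\bar\nu(s_0)(W(t)-W(t-s_0))$, which has a positive infimum on each $(0,T]$.

\step{III} \emph{An equation in the radial variable.} Let $d=2$, and assume for now that $\nu$ is supported in $[h_0,h]$ with $h_0>0$. Then $4\pi\Gamma(t,x)=F(t,|x|^2/4)$, where $F=0$ for $t\le0$ and
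\[
F(t,r)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{[0,t)}(t-s)^{k-1}e^{-m(t-s)-r/(t-s)}\,\nu^{*k}(ds).
\]
The sum is finite. For fixed $t>0$, $F$ is continuous in $r\ge0$ and smooth in $r>0$. By symmetry of the convolution power,
\begin{equation}\label{sym}
\int s\,\psi(s)\,\nu^{*k}(ds)=k\iint\sigma\,\psi(\sigma+s)\,\nu(d\sigma)\,\nu^{*(k-1)}(ds),\qquad k\ge1 .
\end{equation}
In $-t\,\partial_rF$, the $k$-th integrand is that of $F$ multiplied by $t/(t-s)=1+s/(t-s)$. The summand $1$ reproduces $F$. By \eqref{sym}, the summand $s/(t-s)$ contributes
\[
\sum_{k\ge1}\frac{(-1)^k}{(k-1)!}\iint_{\sigma+s<t}\sigma\,(t-\sigma-s)^{k-2}e^{-m(t-\sigma-s)-r/(t-\sigma-s)}\,\nu(d\sigma)\,\nu^{*(k-1)}(ds),
\]
which equals $-\int\sigma F(t-\sigma,r)\nu(d\sigma)$. Therefore
\begin{equation}\label{key}
t\,\partial_rF(t,r)+F(t,r)=\int\sigma F(t-\sigma,r)\,\nu(d\sigma),\qquad r>0 .
\end{equation}
In the same way, writing $t=(t-s)+s$ in $tF(t,0)$ and using \eqref{sym}, we get
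\begin{equation}\label{axis}
tF(t,0)=W(t)-\int\sigma W(t-\sigma)\,\nu(d\sigma)=Y(t)>0 .
\end{equation}

\step{IV} \emph{Positivity.} Suppose that $F(t',\cdot)\ge0$ for all $t'\le t-h_0$; this is trivially true if $t\le h_0$. By \eqref{key}, $e^{r/t}F(t,r)$ is non-decreasing in $r$. Then \eqref{axis} gives $F(t,r)\ge t^{-1}e^{-r/t}Y(t)$. Induction in steps of length $h_0$ proves $\Gamma\ge Y\Theta$ for all $t>0$.

For general $\nu$, apply this to $\nu_n=\nu|_{[1/n,h]}$ and $m_n=-\nu([1/n,h])$, which satisfy \eqref{norm}, and let $n\to\infty$ in \eqref{Gam} and in the definition of $Y$. The case $d=1$ follows by integration in $x_2$. Finally, with $E=e^{-mt}\Theta$, we have
\begin{equation}\label{res}
\Gamma=E-E*\int\Gamma(\cdot-s,\cdot)\,\nu(ds),
\end{equation}
where $*$ now denotes convolution in space and time. Hence $\Gamma\le E$.

\step{V} \emph{Higher dimensions.} Let $d=3$ and $\nu(\{s_0\})>0$. Evaluate \eqref{Gam} at $t=s_0+\epsilon$, $|x|^2=\epsilon$. As $\epsilon\downarrow0$, the term $k=0$ and the sum over $k\ge2$ stay bounded. The term $k=1$ is at most $-C\epsilon^{-1/2}$, with $C>0$. So $\Gamma<0$ near such a point. For $d>3$, integrate in $x_4,\dots,x_d$.

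If $\nu=L\delta_h$, then $\min_\R P=h^{-1}\ln(Lhe^{1+mh})$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $w=v-u$ and $p=\mathcal Pw$. Then $p\ge\tilde f(t,x,v(t+\cdot,x))-\tilde f(t,x,u(t+\cdot,x))$, and
\[
w=w_{\rm lin}+\Gamma*(p\,1_{t>0}),
\]
where $w_{\rm lin}\ge0$ solves $\mathcal Pw_{\rm lin}=0$ with the same datum as $w$. Let $n(t)$ be the supremum of the negative part of $w$ over $[-h,t]\times\R^d$. Comparing both $u$ and $v$ with $\min\{u,v\}$, and using that $\tilde f$ is monotone and Lipschitz, we obtain $p(t,x)\ge-Cn(t)$ on any bounded time interval. By \eqref{two}, $n(t)\le C\int_0^tn(s)\,ds$. Hence $n=0$ and $p\ge0$.

The solution of the linear equation that starts from the segment of $w$ at time $T$ is $w_{\rm lin}+\Gamma*(p\,1_{0<t<T})\ge0$. So this segment lies in $\mathcal C$.

For the last assertion, $\Gamma$ takes negative values by Theorem \ref{T1}. (If $d\ge3$ and $P$ has no real zero, note that Step I is valid in every dimension.) Take $u=0$ and $v=\Gamma*p$ with a suitably concentrated $p\ge0$.
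\end{proof}

\section{Proof of Theorem \ref{T3}: auxiliary results}\label{S3}

From now on we assume {\bf(H)}, {\bf(M)} and $d\le2$, and take $m=1$, $\nu=L\delta_h$. Set
\[
G(u)=\frac{g(u)+Lu}{1+L}\ \ (u\ge0),\qquad G(u)=0\ \ (u<0),\qquad K(t,x)=(1+L)\Gamma(t-h,x).
\]
The function $G$ is non-decreasing, with some Lipschitz constant $L_G$. It satisfies $G(u)>u$ on $(0,\kappa)$, $G(u)<u$ on $(\kappa,\infty)$, and $G'(0)>1>G'(\kappa)\ge0$. The kernel $K\ge0$ is radial in $x$, vanishes for $t\le h$, and is bounded away from zero on compact subsets of $\{t>h\}$. By \eqref{two} and \eqref{res},
\[
\hat K(\sigma,\lambda):=\iint K(s,y)e^{-\sigma s-\lambda y_1}\,dy\,ds=\frac{(1+L)e^{-\sigma h}}{\sigma+1-\lambda^2+Le^{-\sigma h}},\qquad\sigma+1>\lambda^2 .
\]
In particular, $K$ is a probability density, and
\begin{equation}\label{gap}
G'(0)\hat K(c\lambda,\lambda)<1\qquad\text{if }\lambda_1(c)<\lambda<\lambda_2(c).
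\end{equation}

The solution of \eqref{e1}, \eqref{e2} takes values in $[0,M]$, where $M=\max\{\sup w_0,\max_{[0,\kappa]}g\}$. We keep $u$ for $t\ge0$ and \emph{redefine it as zero for $t<0$}. Then
\[
\mathcal Pu=\delta_0(t)\,w_0(0,x)+g(w_0(t-h,x))1_{0<t<h}+(1+L)G(u(t-h,x)),
\]
so that
\begin{equation}\label{Vol}
u=U+K*G(u)\quad\text{on }\R\times\R^d .
\end{equation}
Here $U=0$ for $t<0$, $U(0,\cdot)=w_0(0,\cdot)$, and for $t>0$
\[
U(t,x)=\int\Gamma(t,x-y)w_0(0,y)\,dy+\int_0^h\!\!\int\Gamma(t-s,x-y)g(w_0(s-h,y))\,dy\,ds .
\]
By \eqref{two},
\begin{equation}\label{Ub}
0\le U\le Ce^{-t},\qquad\text{and}\qquad U\le CAe^{\lambda x_1+(\lambda^2-1)t}\ \text{ if }w_0\le Ae^{\lambda x_1}.
\end{equation}
Since $K$ vanishes for $t\le h$ and $G$ is monotone, inequalities for \eqref{Vol} propagate by induction over time intervals of length $h$. We refer to this as arguing \emph{by steps}. In particular, \eqref{order} follows from \eqref{Vol}.

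Let $\tau$ denote the delay by $h$. Bounded entire solutions of \eqref{e1} are characterized by $u=E*\tau g(u)$, that is, by $u+LE*\tau u=(1+L)E*\tau G(u)$. By \eqref{res}, the operator $I+LE*\tau$ has the inverse $I-L\Gamma*\tau$, so this is equivalent to $u=K*G(u)$. Wave profiles are therefore the bounded non-negative fixed points of
\[
(T_c\psi)(z)=\iint K(s,y)\,G(\psi(z-y_1-cs))\,dy\,ds=(k_c*G(\psi))(z).
\]
The probability density $k_c$ on $\R$ is locally bounded away from zero and does not depend on $d$. For bounded $\psi$, the function $T_c\psi$ is continuous.

A non-decreasing wavefront satisfies
\begin{equation}\label{der}
0<\phi'\le C\phi .
\end{equation}
The first inequality follows from $\phi'=k_c*(G\circ\phi)'$. The second follows by differentiating the usual representation
\[
\phi(z)=\frac1{\xi_2-\xi_1}\int\min\{e^{\xi_1(z-s)},e^{\xi_2(z-s)}\}\,g(\phi(s-ch))\,ds,
\]
where $\xi_1<0<\xi_2$ are the roots of $\xi^2-c\xi-1$.

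\begin{lem}\label{hair}
If $w_0$ is non-trivial, then $\limsup_{t\to\infty}\sup_xu\le\kappa$, and $u(t,\cdot)\to\kappa$ locally uniformly.
\end{lem}

\begin{proof}
By \eqref{Vol} and \eqref{Ub}, the number $\bar l=\limsup_{t}\sup_xu$ satisfies $\bar l\le G(\bar l)$. Hence $\bar l\le\kappa$.

For the lower bound we argue as in \cite{AW}. Choose $r\in(1,g'(0))$ and $\epsilon_0>0$ with $g(u)\ge r\min\{u,\epsilon_0\}$ on $[0,M]$. Fix $x_0$. Let $\varphi$, with $\varphi(x_0)=1$, be the principal Dirichlet eigenfunction of $-\Delta$ in a ball centred at $x_0$, so large that the eigenvalue $\mu$ is less than $r-1$. Since $u$ is continuous and positive for $t>h$, we have $u\ge\epsilon\varphi$ for $t\in[2h,3h]$ and some $\epsilon\in(0,\epsilon_0)$. Let
\[
y'=-(1+\mu)y+r\min\{y(t-h),\epsilon_0\},\qquad y=\epsilon\text{ on }[2h,3h].
\]
The parabolic maximum principle in the ball gives $u\ge y\varphi$ by steps. The function $y$ increases to $r\epsilon_0/(1+\mu)>\epsilon_0$.

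Thus $l=\inf_x\liminf_tu(t,x)\ge\epsilon_0$. Fatou's lemma in \eqref{Vol} gives $l\ge G(l)$, so $l\ge\kappa$. The convergence is locally uniform because $\nabla u$ is bounded for $t\ge1$.
\end{proof}

Now let $\phi$ be an increasing wavefront of speed $c>c_\#$, and let $\lambda\in(\lambda_1(c),\lambda_2(c))$. By \eqref{gap} we can fix $\Lambda>G'(0)$ and $\gamma\in(0,c\lambda+1-\lambda^2)$ such that $\theta:=\Lambda\hat K(c\lambda-\gamma,\lambda)<1$. We write
\[
z=x_1+ct,\qquad\phi_a(t,x)=\phi(z+a),\qquad\rho(t,x)=e^{\lambda z-\gamma t}.
\]
Then $K*\rho=(\theta/\Lambda)\rho\le\rho$. By \eqref{Ub}, $w_0\le Ae^{\lambda x_1}$ implies $U\le CA\rho$.

\begin{lem}\label{FM}
There are $C_0\ge1$ and $\delta_*>0$ with the following property. Let a bounded function $u$ satisfy $u=U+K*G(u)$ for $t\ge T$, where $U$ may change sign. Let $a\in\R$, $Q>0$ and $\delta:=Qe^{-\lambda a-\gamma T}\le\delta_*$. Suppose that, for one choice of the sign,
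\[
\pm(u-\phi_a)\le Q\rho\ \text{ for }t<T,\qquad\pm U\le Q\rho\ \text{ for }t\ge T .
\]
Then $\pm(u-\phi_{a\pm C_0\delta})\le C_0Q\rho$ on $\R\times\R^d$.
\end{lem}

\begin{proof}
\step{I} We claim that, for large $R$,
\begin{equation}\label{slope}
|G(\phi(\zeta)+v)-G(\phi(\zeta))|\le\Lambda|v|\quad\text{if }\zeta\ge R,\ v\in\R,\ \text{ or if }\zeta\le-R,\ |v|\le e^{\lambda\zeta}.
\end{equation}
Indeed, $G$ is $\Lambda$-Lipschitz on $(-\infty,2\delta_1]$ and on $[\kappa-2\delta_1,\kappa+2\delta_1]$ for some $\delta_1>0$. This settles the case $\zeta\le-R$, and the case $\zeta\ge R$, $|v|\le\delta_1$. Moreover, $|G(u)-\kappa|\le|u-\kappa|$ for all $u$. So for $\zeta\ge R$ and $|v|\ge\delta_1$, the left-hand side of \eqref{slope} is at most $|v|+2(\kappa-\phi(R))\le\Lambda|v|$.

\step{II} After a translation, $a=T=0$ and $Q=\delta$. We treat the upper sign. Put
\[
q=\frac{(1+L_G)\delta}{1-\theta},\qquad\beta=\min_{|\zeta|\le R+2}\phi'(\zeta),\qquad\alpha=\frac{e^{\lambda(R+1)}}{\beta(1-e^{-\gamma h})},
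\]
and take $\delta_*$ so small that $\alpha q\le1$ and $qe^\lambda\le1$. Let $\epsilon(t)=\alpha q(1-e^{-\gamma t})1_{t\ge0}$ and
\[
w=\phi(z+\epsilon(t))+q\rho\,1_{t\ge0}.
\]
Fix $t\ge0$ and $x$. Write $\zeta=z-y_1-cs$ and $\rho'=\rho(t-s,x-y)=e^{\lambda\zeta-\gamma(t-s)}$. Since $\phi=T_c\phi$,
\[
w-K*G(w)=q\rho+\iint K(s,y)\,I\,dy\,ds,\qquad I=G(\phi(\zeta+\epsilon(t)))-G(w(t-s,x-y)).
\]
If $s>t$, then $I\ge0$. If $h\le s\le t$ and $|\zeta|\ge R+1$, then $\epsilon(t)\ge\epsilon(t-s)$ and \eqref{slope} give $I\ge-\Lambda q\rho'$. If $h\le s\le t$ and $|\zeta|\le R+1$, then
\[
\phi(\zeta+\epsilon(t))-\phi(\zeta+\epsilon(t-s))\ge\beta\alpha q\,e^{-\gamma(t-s)}(1-e^{-\gamma h})\ge q\rho',
\]
so $I\ge0$. Altogether, $w-K*G(w)\ge(1-\theta)q\rho=(1+L_G)\delta\rho$ for $t\ge0$.

\step{III} For $t<0$ we have $G(u)-G(w)\le L_G\delta\rho$. Hence, for $t\ge0$,
\[
u-w\le K*\big[(G(u)-G(w))1_{t\ge0}\big].
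\]
By steps, $u\le w$ for $t\ge0$. This proves the assertion with $C_0=\max\{1,\alpha\}(1+L_G)/(1-\theta)$; for $t<0$ it is contained in the hypothesis. For the lower sign, use $w=\phi(z-\epsilon(t))-q\rho1_{t\ge0}$ and reverse the inequalities.
\end{proof}

\section{Proof of Theorem \ref{T3}: main arguments}\label{S4}

We will repeatedly extract pointwise convergent subsequences of monotone functions $\psi_n:\R\to[0,\kappa]$ by Helly's theorem. If $\psi_n\to\psi$ and $c_n\to c$, then $T_{c_n}\psi_n\to T_c\psi$ by dominated convergence, because $\psi$ is continuous almost everywhere.

\step{I} \emph{The minimal speed.} Let $\mathcal S$ be the set of $c\ge0$ for which there is a non-constant non-decreasing $\psi:\R\to[0,\kappa]$ with $T_c\psi\le\psi$. The limits $l=\psi(\pm\infty)$ satisfy $G(l)\le l$, so they are $0$ and $\kappa$. For large $c$ we have $L_G\hat K(c,1)\le1$, and $\psi=\min\{e^z,\kappa\}$ is admissible. Since $T_c\psi$ is non-increasing in $c$, the set $\mathcal S$ is a half-line. Put $c_*=\inf\mathcal S$.

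Let $c\in\mathcal S$. Replacing $\psi$ by $T_c\psi$, we may assume that $\psi$ is continuous. For $\epsilon\in(0,1)$, the iterates of $v\mapsto\epsilon\psi+(1-\epsilon)T_cv$ starting at $\psi$ decrease to a continuous non-decreasing fixed point $\psi^\epsilon\le\psi$. We have $\psi^\epsilon(-\infty)=0$. The limit $l=\psi^\epsilon(+\infty)$ satisfies $l=\epsilon\kappa+(1-\epsilon)G(l)$, so $l=\kappa$. Translate $\psi^\epsilon$ so that it equals $\kappa/2$ at the origin, and let $\epsilon\to0$. The limit is a non-decreasing $\phi=T_c\phi$ with $\phi(0)=\kappa/2$, hence a wavefront. Letting $c\downarrow c_*$ with the same normalization, we obtain a wavefront of speed $c_*$.

To see that $c_*\ge c_\#$, set $y=\phi'/\phi$ for a wavefront of speed $c\ge0$. By \eqref{der}, $l=\limsup_{z\to-\infty}y(z)$ is finite and non-negative. There are $z_n\to-\infty$ with $y(z_n)\to l$ and $y'(z_n)\to0$. Now
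\[
y'=-y^2+cy+1-\frac{g(\phi(z-ch))}{\phi(z)},\qquad\liminf_{n}\frac{g(\phi(z_n-ch))}{\phi(z_n)}\ge g'(0)e^{-lch}.
\]
Hence $\chi(l,c)\le0$, which forces $c\ge c_\#$.

\step{II} \emph{Sub-solutions for $c<c_*$.} Let $K_N$ be the restriction of $K$ to $\{s\le N,\ |y|\le N\}$, let $|K_N|$ be its mass, and let $T_c^N$ be the corresponding operator. We have $\inf_{(0,\beta]}G(l)/l>1$ for each $\beta<\kappa$. So for large $N$ there are $\beta_N<\kappa$, with $\beta_N\to\kappa$, such that $|K_N|G(l)>l$ on $(0,\beta_N]$.

\medskip\noindent{\bf Claim.} \emph{Let $0\le c<c_*$. For all large $N$ there is a non-decreasing $\psi\le T^N_c\psi$ which vanishes on $(-\infty,0)$ and equals $\beta_N$ on some half-line $[Z,\infty)$.}

\medskip
Define $a_0=\beta_N1_{z\ge0}$ and $a_{n+1}=1_{z\ge0}\min\{\beta_N,T_c^Na_n\}$. These functions are non-decreasing in $z$ and non-increasing in $n$, and $a_n(+\infty)=\beta_N$. Their limit satisfies $\psi=1_{z\ge0}\min\{\beta_N,T_c^N\psi\}$. If $\psi\not\equiv0$, the choice of $\beta_N$ gives $\psi(+\infty)=\beta_N$. Then $T^N_c\psi(+\infty)>\beta_N$, so $\psi=\beta_N$ for large $z$, as required.

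Suppose that $\psi\equiv0$ for arbitrarily large $N$. For each such $N$, some $a_n$ crosses the level $\kappa/2$ at a point $z_N\ge N$. The function $b_N=a_n(\cdot+z_N)$ satisfies $b_N\ge\min\{\beta_N,T_c^Nb_N\}$ on $[-N,\infty)$. A Helly limit $b$ satisfies $b\ge T_cb$ on $\R$ and $b(-1)\le\kappa/2\le b(1)$. It is not constant, since $G(\kappa/2)>\kappa/2$. Thus $c\in\mathcal S$, a contradiction. The Claim is proved.

\step{III} \emph{Spreading at every speed below $c_*$.} Let $0<c'<c<c_*$, and take $N,\psi,Z$ from the Claim. Set
\[
X=\frac{N^2}{2(c-c')h},\qquad R_0=Z+X+N+cN,\qquad\underline u(t,x)=\psi(R_0+c't-|x|).
\]
We check that $\underline u\le K_N*G(\underline u)$ for $t\ge0$. If $|x|\le X$, the right-hand side is $|K_N|G(\beta_N)>\beta_N$. If $|x|\ge X$ and $e=x/|x|$, then on the support of $K_N$
\[
|x-y|\le|x|-e\cdot y+\frac{|y|^2}{2|x|}\le|x|-e\cdot y+(c-c')s .
\]
As $K_N$ is radial, it follows that $K_N*G(\underline u)\ge(T_c^N\psi)(R_0+c't-|x|)\ge\underline u$.

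By Lemma \ref{hair}, there is $t_0$ such that $u(t_0+t,x)\ge\underline u(t,x)$ for $t\in[-N,0]$ and all $x$. Since $u\ge K_N*G(u)$, this inequality extends by steps to all $t\ge0$. Here $c'<c_*$ is arbitrary and $\beta_N$ is arbitrarily close to $\kappa$. Together with Lemma \ref{hair}, this shows that $u\to\kappa$ uniformly on $|x|\le c't$ for every $c'<c_*$.

In particular, no semi-wavefront has speed $c<c_*$. Otherwise $\phi((c-c')t)\to\kappa$ for $\max\{c,0\}<c'<c_*$, contrary to $\phi(-\infty)=0$. This completes the proof of (i).

\step{IV} \emph{End of the proof of (ii).} Let $0\le c<c'<c_*$, fix $\theta_1\in(G'(\kappa),1)$, and put $V=e^{-\omega t}+e^{\omega(|x|-c't)}$. For small $\omega\in(0,1)$,
\[
\theta_1K*V\le\theta_2V,\qquad\theta_2:=\theta_1\iint K(s,y)e^{\omega(1+c')s+\omega|y|}\,dy\,ds<1 .
\]
By Step III, $|G(u)-\kappa|\le\theta_1|u-\kappa|$ on a set $\{t\ge t_0,\ |x|\le c't\}$. Outside this set, $V$ is bounded away from zero. Hence $|G(u)-\kappa|\le\theta_1|u-\kappa|+CV$ everywhere. By \eqref{Vol} and \eqref{Ub}, the finite number $n(T)=\sup_{t\le T,\,x}|u-\kappa|/V$ satisfies $n(T)\le C+\theta_2n(T)$. So $|u-\kappa|\le CV$, which is exponentially small on $|x|\le ct$.

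Next, let $c>c'>c_*$, and let $\phi$ be an increasing wavefront of speed $c'$. Apply Lemma \ref{FM} with the upper sign, $T=0$ and $a$ large, taking any unit vector $e$ as the first coordinate direction. We get
\[
u(t,x)\le\phi(x\cdot e+c't+b)+Ce^{\lambda(x\cdot e+c't)},\qquad t\ge0,
\]
with $b$ and $C$ independent of $e$. The choice $e=-x/|x|$ finishes the proof of (ii).

\step{V} \emph{Proof of (iii).} Let $c=c_*>c_\#$ and $\lambda\in(\lambda_1(c),\lambda_2(c))$. Choose $\Lambda>G'(0)$ and $\theta<1$ such that $\Lambda\hat K(c'\lambda,\lambda)\le\theta$ for all $c'$ near $c$. Choose $\delta\in(0,\kappa/2)$ such that $G$ is $\Lambda$-Lipschitz on $[0,\delta]$ and on $[\kappa-\delta,\kappa]$.

Take $c_n\uparrow c$ and sub-solutions $\psi_n\le T_{c_n}\psi_n$ from the Claim. Translate them so that $\psi_n\le\delta$ for $z<0$ and $\psi_n\ge\delta$ for $z>0$. The numbers $A_n=\sup\psi_ne^{-\lambda z}$ are finite, and $G(\psi_n)\le(\Lambda A_n+\kappa)e^{\lambda z}$. Therefore $A_n\le\theta A_n+\kappa$. A Helly limit $\psi$ is non-decreasing and satisfies
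\[
\psi\le T_c\psi,\qquad\psi\le\min\{\kappa,Ce^{\lambda z}\},\qquad\psi\le\delta\text{ for }z<0,\qquad\psi\ge\delta\text{ for }z>0 .
\]

Let $\varphi$ be any semi-wavefront of speed $c$. By Lemma \ref{hair}, $\varphi\ge\kappa-\delta$ on some $[R,\infty)$. Write $\psi_a=\psi(\cdot+a)$. We claim that
\begin{equation}\label{slide}
\psi_a\le\varphi\text{ on }[-a,R]\quad\Longrightarrow\quad\psi_a\le\varphi\text{ on }\R .
\end{equation}
Indeed, wherever $v=(\psi_a-\varphi)^+$ is positive, the values of $\psi_a$ and $\varphi$ lie either both in $[0,\delta]$ or both in $[\kappa-\delta,\kappa]$. So $v\le\Lambda k_c*v$. This gives $\sup ve^{-\lambda z}\le\theta\sup ve^{-\lambda z}<\infty$, hence $v=0$.

By \eqref{slide}, $\psi_a\le\varphi$ whenever $a<-R$. As $\varphi$ is continuous and $\varphi(-\infty)=0$, there is a largest $b$ with $\psi_b\le\varphi$. Since $k_c>0$, the difference $\varphi-T_c\psi_b=k_c*(G(\varphi)-G(\psi_b))$ is either identically zero or everywhere positive. In the second case, continuity gives $\psi_a\le T_c\psi_a\le\varphi$ on $[-b-1,R]$ for some $a\in(b,b+1)$, and \eqref{slide} contradicts the choice of $b$. Thus every semi-wavefront of speed $c$ is a translate of $T_c\psi$, which is $O(e^{\lambda z})$. \hfill$\square$

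\begin{remark}\label{dense}\rm
Every $g$ satisfying {\bf(H)} and {\bf(M)} can be modified on an arbitrarily short interval $[0,\epsilon]$ so that its minimal front becomes pushed. We use a device from \cite{ST}. For large $n$, the function
\[
g_n(u)=\min\{g(u),\ (1+1/n)u+n(u-1/n)^+\}
\]
satisfies {\bf(H)} and {\bf(M)} and equals $g$ for $u\ge2/n$. Since $g_n'(0)\to1$, we have $c_\#(g_n)\to0$. Since $g_n\to g$ uniformly, a Helly limit of the normalized minimal fronts shows that $\liminf c_*(g_n)\ge c_*(g)>0$.
\end{remark}

\section{Proof of Theorem \ref{T4}}\label{S5}

We use the notation of Lemma \ref{FM}, with $\phi$ the pushed front. By Theorem \ref{T3}(iii) and \eqref{der},
\begin{equation}\label{tail}
(\phi(z)+\phi'(z))e^{-\lambda z}\to0\quad\text{as }|z|\to\infty .
\end{equation}
Under the hypotheses of (i), $0\le U\le Q_0\rho$ on $\R^2$ for some $Q_0>0$. We call $(a,b,Q)$ a \emph{trap} if $a<b$, $Q\ge Q_0$, and
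\[
\phi_a-Q\rho\le u\le\phi_b+Q\rho\quad\text{on }\R^2 .
\]

\step{I} \emph{There is a trap.} The upper bound follows from Lemma \ref{FM} with $T=0$, $Q=Q_0$ and a large shift, because $u=0$ for $t<0$.

For the lower bound, \eqref{tail} shows that the set
\[
D=\{(s,x):\ s\le0,\ \phi(x+cs)>\delta_*e^{\lambda(x+cs)-\gamma s}\}
\]
is bounded. Hence $\sup_D\phi(x+cs)<\kappa$. By Lemma \ref{hair}, $u(T+s,x)\ge\phi(x+cs)$ on $D$ for large $T$. As $u\ge0$, we obtain $u\ge\phi_a-Q\rho$ for all $t\le T$, where $a=-cT$ and $Q=\delta_*e^{\lambda a+\gamma T}$. Lemma \ref{FM} with the lower sign now applies. Enlarging the constants, we get a trap $(a_0,b_0,Q_1)$.

\step{II} \emph{Squeezing.}

\medskip\noindent{\bf Claim.} \emph{There are $\vartheta\in(0,1)$ and $C_1>1$ such that each trap $(a,b,Q)$ with $[a,b]\subset[a_0,b_0]$ yields a trap $(a',b',C_1Q)$ with $[a',b']\subset[a,b]$ and $b'-a'=(1-\vartheta)(b-a)$.}

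\medskip
Put $\ell=b-a$. A large $N$ and a small $\epsilon$ will be chosen below, independently of the trap. Define $T\in\R$ by $Qe^{-\gamma T}=\epsilon\ell$. Fix $R_1$ such that $G(\phi(p+R_1))-G(\phi(p-R_1))\ge\kappa/2$ for all $p\in[a_0,b_0]$, and let $\Pi=\{T\le t\le T+1,\ |z|\le R_1\}$. Then
\[
\iint_\Pi(G(\phi_b)-G(\phi_a))=\int_a^b\big[G(\phi(p+R_1))-G(\phi(p-R_1))\big]\,dp\ge\frac{\kappa\ell}2 .
\]
So at least one of $G(\phi_b)-G(u)$ and $G(u)-G(\phi_a)$ has integral over $\Pi$ not less than $\kappa\ell/4$. Suppose it is the first. In the other case the same argument, with the lower sign in Lemma \ref{FM}, raises $a$ instead of lowering $b$.

The function $v=G(\phi_b)-G(u)+L_GQ\rho$ is non-negative, and \eqref{Vol} gives
\[
\phi_b-u\ge K*v-(1+L_G)Q\rho .
\]
Let $T'=T+h+2+N$ and $\Pi'=\{T'-N\le t\le T',\ |z|\le N\}$. The difference of a point of $\Pi'$ and a point of $\Pi$ lies in a compact subset of $\{t>h\}$ that does not depend on $T$. Hence $K*v\ge k_N'\ell$ on $\Pi'$, where $k'_N>0$ does not depend on the trap or on $\epsilon$. Set $\sigma_N=\min\{1,k'_N/\sup\phi'\}$ and $\varsigma=\sigma_N\ell$. Then
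\[
u\le\phi_{b-\varsigma}+(1+L_G)Q\rho\quad\text{on }\Pi'.
\]
At the other points with $t\le T'$, either $|z|>N$ or $t<T'-N$. In both cases \eqref{tail} yields
\[
\phi_b-\phi_{b-\varsigma}\le\varsigma\max_{p\in[a_0,b_0]}\phi'(z+p)\le o_N\,\varsigma\,e^{\lambda z+\gamma(T'-t)},
\]
where $o_N\to0$ as $N\to\infty$, independently of the trap. Therefore
\[
u\le\phi_{b-\varsigma}+Q'\rho\quad\text{for }t\le T',\qquad Q'=(1+L_G)Q+o_N\varsigma e^{\gamma T'} .
\]
The corresponding number $\delta$ in Lemma \ref{FM} satisfies
\[
\delta=Q'e^{-\lambda(b-\varsigma)-\gamma T'}\le e^{-\lambda a_0}\Big(\frac{(1+L_G)\epsilon}{\sigma_N}+o_N\Big)\varsigma .
\]
Choose first $N$ and then $\epsilon$ so that the factor multiplying $\varsigma$ is at most $\min\{1/(2C_0),\ \delta_*/(b_0-a_0)\}$. Lemma \ref{FM} then gives $u\le\phi_{b-\varsigma/2}+C_0Q'\rho$ on $\R^2$. Finally, $\varsigma e^{\gamma T'}\le\epsilon^{-1}e^{\gamma(h+2+N)}Q$, so $C_0Q'\le C_1Q$ for a fixed $C_1$. The Claim holds with $\vartheta=\sigma_N/2$.

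\step{III} \emph{Convergence.} Iterating the Claim, we obtain nested intervals shrinking to a point $s_1$. By \eqref{tail}, for every $n\ge0$,
\[
|u-\phi_{s_1}|\le C\big((1-\vartheta)^n+C_1^ne^{-\gamma t}\big)e^{\lambda z}.
\]
Take $n=\lfloor\gamma t/(2\ln C_1)\rfloor$. We find $\omega_1\in(0,\lambda c)$ such that
\[
|u-\phi_{s_1}|\le Ce^{\lambda z-\omega_1t},\qquad t\ge0 .
\]
This proves \eqref{conv} in the region $z\le\omega_1t/(2\lambda)$.

The rest of the half-line $x\le0$ is contained in $|x|\le(c-\omega_1/(2\lambda))t$. There $u-\kappa$ is exponentially small in $t$ by Theorem \ref{T3}(ii). The same theorem, applied to the front itself at $x=0$, shows that $\kappa-\phi(z)$ decays exponentially as $z\to+\infty$. This completes the proof of \eqref{conv}. The mirror estimate follows by considering $u(t,-x)$.

Suppose now that $w_0(0,x)\ge\sigma>0$ for $x\ge X$. Let $\underline u$ be the solution with datum $\sigma1_{[0,1]}(x)$ at $s=0$ and zero for $s<0$. Let $\bar u(t)$ be the spatially constant solution whose datum is $\sup w_0$ at $s=0$ and, for $s<0$, a maximum point of $g$ on $[0,\sup w_0]$. Applying \eqref{order} to $\bar u$ and to the translates of $\underline u$, we get
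\[
\underline u(t,0)\le u(t,x)\le\bar u(t),\qquad x\ge X .
\]
By Theorem \ref{T3}(ii), both bounds converge to $\kappa$ exponentially, and so does $u$ on any bounded interval. Hence \eqref{conv} extends to $x\ge0$, and (i) is proved.

\step{IV} \emph{Stability.} Under the hypothesis of (ii), let $\tilde u=u$ for $t\ge0$ and $\tilde u=\phi_0$ for $t<0$. Subtract the equations \eqref{Vol} written for $u$ and for the front. For $t\ge0$ this gives
\[
\tilde u=\tilde U+K*G(\tilde u),\qquad|\tilde U|\le C\delta\min\{\rho,1\},
\]
where the bound follows from \eqref{two} and the Lipschitz continuity of $g$. Lemma \ref{FM} with $a=T=0$ and both signs, together with \eqref{tail}, gives $|\tilde u-\phi_0|\le C\delta e^{\lambda z}$.

It remains to bound $\tilde u-\phi_0$ uniformly. Choose $\theta_1<1$, $\delta_1>0$ and $R$ such that $|G(\phi(z)+v)-G(\phi(z))|\le\theta_1|v|$ for $z\ge R$ and $|v|\le\delta_1$. For $z\le R$ use the estimate just proved. Then
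\[
|G(\tilde u)-G(\phi_0)|\le\theta_1|\tilde u-\phi_0|+C\delta\qquad\text{wherever }|\tilde u-\phi_0|\le\delta_1 .
\]
By steps, $|\tilde u-\phi_0|\le C'\delta/(1-\theta_1)$ for all $t$, provided that this number does not exceed $\delta_1$. The two bounds together give (ii). \hfill$\square$

\end{document}
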